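\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Singularities of all orders on timelike minimal surfaces]{Non-degenerate singularities of all orders\\ on timelike minimal surfaces\\ in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-degenerate singular point of a minface has an order $m$, and the known criteria and dualities cover $m\le 2$. We treat every finite order. If the surface is not a front at the point, then $m$ determines its diffeomorphism type, and a normal form is given by a Gegenbauer polynomial. If it is a front, then $m$ determines its $C^1$ type. This gives a duality under conjugation in all orders. The duality is sharp: for every $m\geq 3$ the fronts have several $C^2$ types and at least $m-2$ smooth moduli. The same results hold for maxfaces. We also give a criterion for $(2,2k+1)$-cuspidal edges for every $k$, which completes the list of non-degenerate singularities of real analytic generalized timelike minimal surfaces.
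\end{abstract}

\maketitle

\section{Introduction}
Surfaces of zero mean curvature in the Lorentz-Minkowski space $\mathbb{L}^3$ are naturally studied together with their singular points. The standard classes are the \emph{maxfaces} of Umehara and Yamada \cite{UY} in the spacelike case and the \emph{minfaces} of Takahashi \cite{T} in the timelike case. Such a surface $f$ has a conjugate $\hat f$ with the same singular set, and the singularities of the two come in pairs. Cuspidal edges are paired with cuspidal edges, and swallowtails with cuspidal cross caps \cite{FSUY,T}. Cuspidal butterflies are paired with cuspidal $S_1^-$ singularities on maxfaces, by Ogata and Teramoto \cite{OT}, and with cuspidal $S_1^+$ singularities on minfaces, by Akamine \cite[Theorem 3.7 and Corollary 3.9]{A2}.

These are the cases $m=0,1,2$ of an infinite sequence. Along the singular curve the Weierstrass data define two functions $\alpha_+$ and $\alpha_-$, which conjugation interchanges, and $m$ is the vanishing order of their product. A zero of $\alpha_+$ of order $m$ is called a generalized $A_{m+2}$ singular point of the front $f$. At a zero of $\alpha_-$ the surface is not a front. One might expect the non-front singularities to continue as cuspidal $S_k$ singularities. Honda and Sato \cite{HS} proved that this happens for mean curvature one surfaces in de Sitter space, but Matsushita, Nakashima and Teramoto \cite{MNT} showed that it does not for maxfaces. On the front side, Chen, Dhochak, Kumar and Mohanty \cite{CDKM} point out that the recognition of generalized $A_k$ singular points is known only for $k\le4$.

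We identify the singularities in every finite order. Our results are the following, and the first three hold for both minfaces and maxfaces.
\begin{itemize}
\item A zero of $\alpha_-$ of order $m$ has exactly one diffeomorphism type,
\[
(s,t)\longmapsto\Bigl(s,\ t^2,\ t^3\int_{-1}^1(1-x^2)(s+tx)^m\,dx\Bigr),
\]
with $tx$ replaced by $itx$ for maxfaces (Theorem \ref{main} (i)).
\item A zero of $\alpha_+$ of order $m$ has exactly one $C^1$ type (Theorem \ref{main} (ii)). Hence there is a duality in every order (Corollary \ref{duality}).
\item For each $m\ge3$, one cannot replace $C^1$ by $C^2$, and there are at least $m-2$ smooth moduli (Theorem \ref{main} (iii)). Thus the dualities of \cite{OT,A2} are the last ones that match one diffeomorphism type with one diffeomorphism type. For $m=3$ we give the complete smooth classification (Corollary \ref{three}).
\item The criterion for $(2,5)$-cuspidal edges in \cite[Theorem 4.3]{A2} extends to $(2,2k+1)$-cuspidal edges for all $k$ (Theorem \ref{omega}). This completes the list of non-degenerate singularities in the real analytic case (Corollary \ref{list}).
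\end{itemize}
Degenerate singular points are not considered. For fronts of order $m\geq4$ we prove that the smooth type depends on finitely many parameters, but we do not give a complete set of smooth invariants.

We close with some related work. Our coordinates are a version of the singular Bj\"orling formulae of \cite{KY,KKSY}. The study of germs $(s,t^2,*)$ through a function of $(s,t^2)$ goes back to Mond \cite{M}; see \cite{MCNO} for frontals. Our model for fronts is the tangent developable of a curve of type $(m+1,m+2,m+3)$. For such developables, Ishikawa \cite{I1,I2} showed that $m$ determines the topological type, and that it determines the smooth type only when $m\le2$. Our surfaces are not developable, but his results suggested the threshold. The use of gaps between weights to control the regularity of an equivalence is familiar from weighted homogeneous determinacy; see \cite{FR}.

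\section{Zero mean curvature surfaces with singularities}
\subsection{Frontals and standard singularities}
A smooth germ $f\colon(\R^2,p)\to\R^3$ is a \emph{frontal} if it has a smooth Euclidean unit normal $n$, and a \emph{front} if moreover $(f,n)$ is an immersion. A singular point is \emph{non-degenerate} if $\det(f_u,f_v,n)$ has a non-zero differential there. The singular set is then a regular curve.

Two germs are \emph{$C^r$-equivalent} if $\Psi\circ f=\tilde f\circ\Phi$ for germs of $C^r$ diffeomorphisms $\Phi$ and $\Psi$. For $r=\infty$ we say \emph{$\cA$-equivalent}. A germ is \emph{flat} if its Taylor series is zero. We often use Whitney's theorem that a smooth function which is even in $t$ is a smooth function of $t^2$.

Define polynomials
\[
H_m(s,y)=\frac34\int_{-1}^1(1-x^2)(s+x\sqrt y)^m\,dx=\sum_{2j\le m}\binom{m}{2j}\frac{3\,s^{m-2j}y^j}{(2j+1)(2j+3)},
\]
so that $H_0=1$, $H_1=s$, $H_2=s^2+y/5$ and $H_3=s^3+3sy/5$. Up to a constant factor, $H_m(x,x^2-1)$ is the Gegenbauer polynomial $C^{(2)}_m(x)$. For $m\ge1$ and $\eps=\pm1$ we set
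\begin{align*}
f_G^{m,\eps}(s,t)&=\bigl(s,\ t^2,\ t^3H_m(s,\eps t^2)\bigr),\\
f_A^m(s,X)&=\Bigl(X,\ sX-\frac{s^{m+2}}{m+2},\ s^2X-\frac{2s^{m+3}}{m+3}\Bigr).
\end{align*}
The \emph{$(2,2k+1)$-cuspidal edge} is $(s,t^2,t^{2k+1})$, and the \emph{cuspidal $S_k^\pm$ singularity} is $(s,t^2,t^3(s^{k+1}\pm t^2))$. Up to rescaling, $f_G^{1,\eps}$ is the cuspidal cross cap, $f_G^{2,\pm1}$ is the cuspidal $S_1^\pm$ singularity, $f_A^1$ is the swallowtail and $f_A^2$ is the cuspidal butterfly.

\begin{lemma}\label{distinguish}
Let $F=(s,t^2,t^3h(s,t^2))$, where $h$ is not flat.
\begin{itemize}
\item[(i)] The lowest degree homogeneous part of $t^2h(s,t^2)$, up to a linear substitution and a constant factor, is an $\cA$-invariant of $F$.
\item[(ii)] If $w\circ F$ is flat for a function germ $w$, then $dw_0=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We can write $w\circ F=w_0(s,t^2,t^6h^2)+t^3h\,w_1(s,t^2,t^6h^2)$. Considering the even and odd parts in $t$ separately gives (ii). The formula also shows that the pull-backs by $F$ are the germs $P+t^3hQ$ with $P,Q$ even in $t$. A germ and its product with $t$ both have this form exactly when the germ is divisible by $t^2h$. So $\langle t^2h\rangle$ is the largest ideal consisting of pull-backs, which proves (i).
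\end{proof}

\subsection{Weierstrass data and adapted coordinates}
Following \cite{A2}, a \emph{generalized timelike minimal surface} is a map, immersed on a dense open set, which is locally given by
\begin{equation}\label{W}
f=\frac12\int(-1-g_1^2,1-g_1^2,2g_1)\,\omega_1+\frac12\int(1+g_2^2,1-g_2^2,-2g_2)\,\omega_2 .
\end{equation}
Here $g_1$ and $\omega_1=\hat\omega_1du$ depend only on $u$, while $g_2$ and $\omega_2=\hat\omega_2dv$ depend only on $v$. As in \cite{A2}, the $g_i$ are taken to be finite at singular points. The map is a frontal, and $\det(f_u,f_v,n)$ is a non-vanishing multiple of $(1-g_1g_2)\hat\omega_1\hat\omega_2$. So the singular set is the union of
\[
\Sigma^g(f)=\{g_1g_2=1\}\quad\text{and}\quad\Sigma^\omega(f)=\{\hat\omega_1\hat\omega_2=0\},
\]
and a non-degenerate singular point lies in only one of them. We call $f$ a \emph{minface} if $\Sigma^\omega(f)$ is empty. The conjugate $\hat f$ is obtained by changing the sign of $\omega_2$. On the singular set of a minface we put
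\[
\alpha_\pm=\varphi_1\pm\varphi_2,\qquad \varphi_i=\frac{g_i'}{g_i^2\hat\omega_i}.
\]

A \emph{maxface} is locally $f=\operatorname{Re}\int(-2g,1+g^2,i(1-g^2))\,\omega$, with $g$ and $\omega\neq0$ holomorphic near the singular set $\{|g|=1\}$. Its conjugate is obtained by multiplying $\omega$ by $-i$. In this case we put
\[
\alpha_+=\operatorname{Im}\alpha,\qquad\alpha_-=\operatorname{Re}\alpha,\qquad\alpha=\frac{dg}{g^2\omega}.
\]
In both cases conjugation interchanges $\alpha_+$ and $\alpha_-$ up to sign.

\begin{fact}[\cite{T,UY}, see also \cite{A1}]\label{basic}
A singular point $p$ of a minface or maxface is non-degenerate if and only if $(\alpha_+,\alpha_-)(p)\ne(0,0)$. The surface is a front at $p$ if and only if $\alpha_-(p)\neq0$. It has a cuspidal edge at $p$ if and only if $\alpha_+\alpha_-(p)\ne0$.
\end{fact}

We set $\kappa=1$ for minfaces, $\kappa=i$ for maxfaces, and $\eps=\kappa^2$. For a function $a$ we write
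\[
\ell(x)=(1,x,x^2),\qquad \gamma_a(x)=(X_a,Y_a,Z_a)(x)=\int_0^xa(z)\ell(z)\,dz .
\]

\begin{lemma}\label{coordinates}
Let $p$ be a non-degenerate singular point of a minface or maxface with $\alpha_+\alpha_-(p)=0$. After an affine transformation of $\R^3$, there are coordinates $(s,t)$ centered at $p$ in which
\begin{equation}\label{ab}
f=\frac{\gamma_a(s+\kappa t)+\gamma_a(s-\kappa t)}2+\frac{\gamma_b(s+\kappa t)-\gamma_b(s-\kappa t)}{2\kappa}.
\end{equation}
The singular curve is $t=0$, and on it the real functions $a$ and $b$ are non-vanishing multiples of $\alpha_+$ and $\alpha_-$, respectively. Every pair of germs $(a,b)$ with exactly one of $a(0),b(0)$ equal to zero occurs, provided that it is real analytic when $\eps=-1$.
\end{lemma}
\begin{proof}
For a minface, $|\varphi_1|=|\varphi_2|\neq0$ at $p$. So $\tilde u=g_1-g_1(p)$ and $\tilde v=1/g_2-g_1(p)$ are coordinates, and the singular curve is $\tilde u=\tilde v$. Let $n_1(g_1)$ be the first vector in \eqref{W}. Then the second is $-g_2^2\,n_1(1/g_2)$, and $n_1(g_1(p)+x)=L\ell(x)$ for an invertible matrix $L$. Hence
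\[
L^{-1}f=\frac{\gamma_P(\tilde u)+\gamma_Q(\tilde v)}{2},\qquad P=\frac1{g_1^2\varphi_1},\quad Q=\frac{g_2^2}{\varphi_2}.
\]
Put $\tilde u=s+t$, $\tilde v=s-t$, $a=(P+Q)/2$ and $b=(P-Q)/2$. On the singular curve, $(a,b)=(\alpha_+,-\alpha_-)/(2g_1^2\varphi_1\varphi_2)$.

For a maxface, define $z=s+it$ by $g=g(p)(1+iz)/(1-iz)$. Then
\[
(1+z^2)\,g^{-1}(-2g,1+g^2,i(1-g^2))=L\ell(z)
\]
for a real invertible matrix $L$, and $g\omega=2i\,dz/((1+z^2)\alpha)$. So \eqref{ab} holds with $a-ib=2i/((1+z^2)^2\alpha)$.

Conversely, a given pair $(a,b)$ is realized by
\[
g_1=1+u,\quad g_2=(1+v)^{-1},\quad\hat\omega_1=(a+b)(u),\quad\hat\omega_2=(1+v)^2(b-a)(v),
\]
or by $g=(1+iz)/(1-iz)$ and $\omega=(1-iz)^2(a-ib)\,dz$.
\end{proof}

We write $f=(X,Y,Z)$ for the map \eqref{ab}. The vector
\[
\nu=(s^2-\eps t^2,-2s,1)
\]
annihilates $\ell(s\pm\kappa t)$. It is therefore normal to $f$, and also to each of the two summands in \eqref{ab}. On $t=0$ we have $f=\gamma_a$, $f_s=a\ell$ and $f_t=b\ell$.

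\section{Singularities in $\Sigma^g(f)\setminus\Sigma^\omega(f)$}
Near these points a generalized timelike minimal surface is a minface. Since the proofs are the same, we include maxfaces throughout this section. Orders of vanishing of $\alpha_\pm$ are measured along the singular curve.

\begin{theorem}\label{main}
Let $p$ be a non-degenerate singular point of a minface $(\eps=1)$ or a maxface $(\eps=-1)$, and let $m\geq1$ be an integer.
\begin{itemize}
\item[(i)] $f$ is $\cA$-equivalent to $f_G^{m,\eps}$ at $p$ if and only if $\alpha_-$ has a zero of order $m$ at $p$.
\item[(ii)] $f$ is $C^1$-equivalent to $f_A^m$ at $p$ if and only if $\alpha_+$ has a zero of order $m$ at $p$. For $m\le2$ the equivalence can be taken smooth.
\item[(iii)] Let $m\ge3$. For each $\eps$, the germs in {\rm(ii)} fall into at least three $C^2$-equivalence classes. They include an $(m-2)$-parameter family no two members of which are $C^3$-equivalent.
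\end{itemize}
\end{theorem}

\begin{remark}
For a minface with $g_1'g_2'\neq0$, put $V_1=(g_1/g_1')\partial_u$ and $V_2=(g_2/g_2')\partial_v$. The field $V_1-V_2$ is tangent to the singular curve. So the order of $\alpha_\pm$ is the least $j$ for which
\[
V_1^j\varphi_1\pm(-1)^jV_2^j\varphi_2\neq0\quad\text{at }p.
\]
For $m=2$ these are the criteria of \cite[Theorem 3.7]{A2}.
\end{remark}

\subsection{Points at which the surface is not a front}
Give $s$ and $y$ the weights $1$ and $2$. Let $\cE_k$ be the ideal of smooth germs generated by the monomials of weight at least $k$. It consists of the germs whose Taylor series contain only such monomials. The next lemma is the reason why no moduli appear in Theorem \ref{main} (i).

\begin{lemma}\label{rigid}
Let $m\ge1$ and $h=H_m+r$, where $r$ is the sum of a linear combination of $H_{m+1},\dots,H_{2m-1}$ and an element of $\cE_{2m}$. Then
\[
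h(\phi(s,y),y)=U(s,y)H_m(s,y)
\]
for some germs $\phi,U$ with $\phi(0)=0$ and $\phi_s(0)U(0)\neq0$.
\end{lemma}
\begin{proof}
Clearly $\partial_sH_j=jH_{j-1}$. Put $q(z)=z^2-2sz+s^2-y$. Integrating $(z^jq^2)'$ between the roots of $q$ gives the Gegenbauer recurrence
\begin{equation}\label{rec}
(j+4)H_{j+1}=(2j+4)sH_j-j(s^2-y)H_{j-1}.
\end{equation}
For $k\geq m$ let $J_k=\cE_{k-m+1}H_{m-1}+\cE_{k-m}H_m$. By \eqref{rec} and induction, $H_k\in J_k$.

We claim that $\cE_k\subset J_k$ for $k\ge2m-1$. This is obvious for $m=1$, so let $m\ge2$. At a common complex zero of $H_{m-1}$ and $H_m$ with $y\ne s^2$, running \eqref{rec} downwards would give $H_0=0$. Also $H_m(s,s^2)$ is a positive multiple of $s^m$. So the origin is the only common zero, and $H_{m-1},H_m$ is a regular sequence. The Hilbert series of $\R[s,y]/\langle H_{m-1},H_m\rangle$ is therefore
\[
\frac{(1-T^{m-1})(1-T^m)}{(1-T)(1-T^2)},
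\]
a polynomial of degree $2m-4$. The claim follows by homogeneity.

Consequently $r\in J_{m+1}$ and $r_s\in J_m$. For $h_\tau=H_m+\tau r$ with $0\le\tau\le1$, we get
\[
\begin{pmatrix}\partial_sh_\tau\\ h_\tau\end{pmatrix}=M_\tau\begin{pmatrix}H_{m-1}\\H_m\end{pmatrix},\qquad M_\tau(0)=\begin{pmatrix}m&*\\0&1\end{pmatrix}.
\]
Inverting $M_\tau$ and using $r\in J_{m+1}$, we can write $r=\xi_\tau\partial_sh_\tau+\mu_\tau h_\tau$, with coefficients smooth in $(s,y,\tau)$ and $\xi_\tau(0)=0$. The flow $\Phi_\tau$ of $-\xi_\tau\partial_s$ fixes the origin, preserves $y$ and satisfies
\[
\partial_\tau(h_\tau\circ\Phi_\tau)=(\mu_\tau h_\tau)\circ\Phi_\tau .
\]
Hence $h\circ\Phi_1$ is $H_m$ times a positive function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Suppose first that $f$ is given by \eqref{ab} with $a(0)\neq0$ and $b(0)=0$. Write $f=E+D$, where $E$ is even in $t$ and
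\[
D=(D_1,D_2,D_3)=\frac t2\int_{-1}^1(b\ell)(s+\kappa tx)\,dx .
\]
We have $E=e(s,t^2)$ for a smooth map $e(s,y)$ with
\[
e_s(0)=(a(0),0,0),\qquad e_y(0)=\tfrac\eps2(a'(0),a(0),0).
\]
So the image of $e$ is a graph $Z=\zeta(X,Y)$. Let $(x_1,x_2)$ be the inverse of the first two components of $e$, and let $x_3=Z-\zeta(X,Y)$. These are coordinates on the target in which $E=(s,t^2,0)$.

Since $\nu$ is normal to $E$, we have $dx_3=\nu$ at $E(s,t)$. In particular $\zeta_X\circ E=\eps t^2-s^2$. Differentiating this identity and $x_2\circ E=t^2$ with respect to $s$ at the origin gives
\begin{equation}\label{vanish}
\zeta_{XX}(0)=0,\qquad\partial_Xx_2(0)=0 .
\end{equation}

Now let $b$ have order $m$ and Taylor coefficients $b_j$, and let $\mm$ be the maximal ideal of germs in $(s,t)$. Then $D_1\in\mm^{m+1}$ and $D_2\in\mm^{m+2}$. Taylor's formula at $E$ and \eqref{vanish} give
\[
x_1\circ f-s\in\mm^{m+1},\qquad x_2\circ f-t^2\in\mm^{m+2},\qquad x_3\circ f-\nu\cdot D\in\mm^{2m+3}.
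\]
As $\nu\cdot\ell(s+\kappa tx)=\eps t^2(x^2-1)$, it follows that
\begin{equation}\label{third}
x_3\circ f\equiv-\frac{2\eps}3\,t^3\sum_{j=m}^{2m-1}b_jH_j(s,\eps t^2)\pmod{\mm^{2m+3}}.
\end{equation}

On $t=0$ the functions $x_2\circ f$ and $x_3\circ f$ vanish, and $f_t$ is a multiple of $f_s$. So both functions are divisible by $t^2$. Hence $x_2\circ f=T^2$, where $T\in t(1+\mm^m)$. With $S=x_1\circ f$, the pair $(S,T)$ is a coordinate system which agrees with $(s,t)$ modulo $\mm^{m+1}$. The right side of \eqref{third} lies in $\mm^{m+3}$, so \eqref{third} remains true with $(S,T)$ in place of $(s,t)$.

The even part of $x_3\circ f$ in $T$ is removed by subtracting a function of $(x_1,x_2)$ from $x_3$. The odd part is divisible by $T^3$. After rescaling $x_3$, the map thus becomes $(S,T^2,T^3h(S,\eps T^2))$ with $h$ as in Lemma \ref{rigid}. The substitution $S=\phi(s,\eps t^2)$, $T=t$ turns it into $\Theta\circ f_G^{m,\eps}$, where
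\[
\Theta(x,y,z)=\bigl(\phi(x,\eps y),\ y,\ U(x,\eps y)z\bigr)
\]
is a diffeomorphism germ. This proves the ``if'' part.

Conversely, let $f$ be $\cA$-equivalent to $f_G^{m,\eps}$. Then $f$ is not a front, so $a(0)\ne0=b(0)$. If $b$ were flat, $x_3\circ f$ would be flat, contrary to Lemma \ref{distinguish} (ii). So $b$ has finite order. This order is $m$ by the first part and Lemma \ref{distinguish} (i).
\end{proof}

\begin{corollary}
A minface has no cuspidal $S_k^\pm$ singularity and no $(2,2k+1)$-cuspidal edge with $k\ge2$.
\end{corollary}
\begin{proof}
These singularities are non-degenerate and are not fronts. As in the last paragraph, each would be equivalent to some $f_G^{m,1}$. But their invariants in Lemma \ref{distinguish} (i) are powers of $t$, whereas $t^2H_m(s,t^2)$ is not a power of a linear form.
\end{proof}

\begin{remark}
The double points of $f_G^{m,\eps}$ are given by $H_m(s,\eps t^2)=0$ and $t\ne0$. On a minface there is therefore one curve of self-intersection for odd $m$ and none for even $m$. On a maxface there are $m$ such curves, one for each zero of $C_m^{(2)}$. The case $m=2$ is the difference between $S_1^+$ and $S_1^-$ found in \cite{A2}.
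\end{remark}

\subsection{Fronts up to $C^1$-equivalence}\label{fronts}
Let $f$ be given by \eqref{ab}, with $b(0)\ne0$ and with $a$ of order $m\ge1$.

For $h(x)=lx/(1-cx)$ with $l\neq0$, we have $\ell(h(x))=(1-cx)^{-2}L_h\ell(x)$ for an invertible matrix $L_h$. Apply $h$ to both variables $s\pm\kappa t$, and a constant multiple of $L_h^{-1}$ to the target. This preserves the form \eqref{ab} and replaces $a$ by
\begin{equation}\label{mobius}
\mu\,(1-cx)^{-4}\,a\bigl(lx/(1-cx)\bigr),\qquad\mu\ne0,
\end{equation}
and $b$ likewise. The linear maps used here are exactly those that preserve the cone $Y^2=XZ$ and the line $\R\ell(0)$. Choosing $c$ and $\mu$ suitably, we normalize the Taylor series of $a$ to be
\begin{equation}\label{cj}
(m+1)x^m(1+c_2x^2+c_3x^3+\cdots).
\end{equation}
The only changes \eqref{mobius} that preserve this normalization have $c=0$, and they act by $c_j\mapsto l^jc_j$.

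Since $X_t(0)=b(0)\neq0$, we may use $(s,X)$ as source coordinates. Put $K=Z-2sY+s^2X$. From $\nu\cdot df=0$ we get $dK=2(sX-Y)\,ds+\eps t^2dX$. Therefore $f$ equals
\begin{equation}\label{fK}
f_K(s,X):=\bigl(X,\ sX-\tfrac12K_s,\ s^2X+K-sK_s\bigr).
\end{equation}
The singular curve is $X=X_a(s)$, and $\partial_sf_K=(X-\frac12K_{ss})(0,1,2s)$ vanishes on it. Integrating $K_X=\eps t^2$ from this curve gives
\begin{equation}\label{K}
K=\int_0^sa(x)(x-s)^2dx+(X-X_a(s))^3U(s,X)
\end{equation}
for a smooth function $U$.

From now on $(s,X)$ have weights $(1,m+1)$, and $(X,Y,Z)$ have weights $(m+1,m+2,m+3)$. A germ has \emph{weight at least $k$} if every monomial of its Taylor series does. We write $r\cdot P$ for the corresponding dilations. Put
\[
K_0=\frac{2s^{m+3}}{(m+2)(m+3)},\qquad f_0=f_{K_0}=f_A^m .
\]
By \eqref{cj} and \eqref{K}, $K-K_0$ has weight at least $m+5$. Hence $f^r(P):=r^{-1}\cdot f(r\cdot P)$ is smooth in $(r,P)$, including at $r=0$, and
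\begin{equation}\label{scale}
f^r=f_0+O(r^2).
\end{equation}

Let $\mathcal S_w$ be the class of smooth functions $g$ on a punctured neighborhood of $0\in\R^2$ such that $r^{-w}g(r\cdot P)$ stays bounded in $C^\infty$ on compact subsets of $\R^2\setminus\{0\}$ as $r\to+0$. Put $X_r=r^{m+1}/(m+2)$. The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{extension}
Let $g\in\mathcal S_w$ with $w>m+3$. Assume that $g_s=0$ on the curve $X=s^{m+1}$. If $m$ is odd, assume also that $g(r,X_r)=g(-r,X_r)$. Then $g=G\circ f_0$ for a $C^1$ germ $G$ with $G(0)=0$ and $dG_0=0$.
\end{lemma}

\begin{proof}[Proof of the $C^1$ statement in Theorem \ref{main} (ii)]
Let $a$ have order $m$. We construct a source map which matches the double points, the singular curves and the null directions of $f_0$ and $f$.

For even $m$ put $\sigma(s)=s$. For odd $m$ consider the two equations
\[
f^r(s_1,X_1)=f^r(s_2,X_1),\qquad X_1=1/(m+2),
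\]
in the unknowns $(s_1,s_2)$. At $r=0$ they have the solution $(1,-1)$. This solution is non-degenerate, because $\partial_sf_0$ is a non-zero multiple of $(0,1,\pm2)$ at the two points. By \eqref{scale} it continues uniquely to a smooth solution $(1,-1)+O(r^2)$. The symmetry $f^{-r}(s,X)=\operatorname{diag}(1,-1,1)f^r(-s,X)$ and uniqueness give $s_2(r)=-s_1(-r)$. Thus $\sigma(r):=rs_1(r)=r+O(r^3)$ is smooth, and
\begin{equation}\label{double}
f(\sigma(r),X_r)=f(\sigma(-r),X_r).
\end{equation}

For either parity, $d(s):=X_a(\sigma(s))-s^{m+1}$ is smooth and is $O(s^{m+3})$. Write $f_0=(X,Y_0,Z_0)$. The map $(X,Y_0)$ sends the two halves $\pm s>0$ of the curve $X=s^{m+1}$ to two dilation orbits, which lie in different open quadrants of the $(X,Y)$-plane. Choose smooth dilation invariant functions $\beta_\pm$ on the punctured plane, equal to $1$ on the corresponding orbit and supported in its quadrant. Define
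\begin{align*}
\delta(X,Y)&=\sum_\pm\beta_\pm(X,Y)\,d\bigl(\pm|X|^{1/(m+1)}\bigr),\\
\Phi(s,X)&=\bigl(\sigma(s),\ X+\delta(X,Y_0(s,X))\bigr).
\end{align*}
The function $\delta$ satisfies the bounds defining $\mathcal S_{m+3}$ for the weights of $(X,Y)$. Both weights are less than $m+3$, so $\delta$ is $C^1$ and $d\delta_0=0$. Hence $\Phi$ is a $C^1$ diffeomorphism germ, smooth away from the origin.

The map $\Phi$ sends $(s,s^{m+1})$ to the singular point $(\sigma(s),X_a(\sigma(s)))$ of $f$. There $\partial_sY_0=0$, so $\partial_s\Phi=(\sigma',0)$. It follows that $\partial_s(f\circ\Phi)=0$ on $X=s^{m+1}$. For odd $m$ we have $Y_0(\pm r,X_r)=0$ and $\delta(X,0)=0$. So \eqref{double} shows that $f\circ\Phi$ takes equal values at $(\pm r,X_r)$.

Finally, $r^{-1}\cdot\Phi(r\cdot P)=P+O(r^2)$ in $C^\infty$ on compact subsets of the punctured plane. Together with \eqref{scale}, this gives
\[
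f\circ\Phi-f_0=\bigl(\delta(X,Y_0),\ g^{(2)},\ g^{(3)}\bigr),\qquad g^{(2)}\in\mathcal S_{m+4},\quad g^{(3)}\in\mathcal S_{m+5}.
\]
Lemma \ref{extension} applies and gives $g^{(i)}=G_i\circ f_0$. Then $\Psi=\mathrm{id}+(\delta,G_2,G_3)$ is a $C^1$ diffeomorphism germ with $\Psi\circ f_0=f\circ\Phi$.

Conversely, suppose that $f$ is $C^1$-equivalent to $f_A^m$. A $C^1$-equivalence matches the singular curves, so $|f-f(p)|$ is comparable to $|s|^{m+1}$ along a regular parametrization of the singular curve. This excludes a cuspidal edge, so Lemma \ref{coordinates} applies. Since $f(s,0)=\gamma_a(s)$, the order of $a$ is $m$.
\end{proof}

\subsection{Moduli of fronts and duality}
We keep the notation of Section \ref{fronts}.

\begin{proposition}\label{invariants}
Let $f$ and $\tilde f$ be fronts as above, of order $m\ge3$, with coefficients $c_j$ and $\tilde c_j$ in \eqref{cj}. If they are $C^r$-equivalent, where $r=2$ or $3$, then there is $l\ne0$ such that
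\[
\tilde c_j=l^jc_j\qquad(2\le j\le m+r-3).
\]
\end{proposition}
\begin{proof}
Let $\Psi\circ f=\tilde f\circ\Phi$. The map $\Phi$ sends the singular point with parameter $s$ to the one with parameter $\sigma=\sigma(s)$. Put $J(s)=d\Psi_{\gamma_a(s)}$ and $\nu_\sigma=(\sigma^2,-2\sigma,1)$. At a singular point the image of $df$ is $\R\ell(s)$, and the limiting tangent plane is spanned by $\ell(s)$ and $\ell'(s)$. The differential of $\Psi$ respects both. Hence
\begin{gather}
\Psi(\gamma_a(s))=\gamma_{\tilde a}(\sigma),\label{i1}\\
J(s)\ell(s)\in\R\,\ell(\sigma),\label{i2}\\
\nu_\sigma\cdot J(s)\ell(s)=\nu_\sigma\cdot J(s)\ell'(s)=0.\label{i3}
\end{gather}

Let $L=J(0)$, so that $J(s)=L+O(s^{m+1})$. Taking $s=0$ shows that $L$ is upper triangular. In the projective chart $(y,z)=(Y/X,Z/X)$, the conic $L\ell$ is therefore locally a graph $z=\theta(y)$ with $\theta(0)=0$, and $y$ is comparable to $s$ on it. By \eqref{i2}, $y=\sigma+O(s^{m+1})$. By \eqref{i3}, its slope is $2\sigma+O(s^{m+1})$. Thus $\theta(y)=y^2+O(y^{m+2})$. As $m+2\ge5$, B\'ezout's theorem shows that this conic is $z=y^2$. So $L$ is one of the linear maps in \eqref{mobius}. Applying that change to $f$, we may assume $L=\mathrm{id}$. It then suffices to prove
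\begin{equation}\label{goal}
a-\tilde a=O(x^{2m+r-2}),
\end{equation}
since this also shows that the new $a$ is normalized.

Now \eqref{i2} gives $\sigma=s+O(s^{m+1})$, and \eqref{i1} gives
\begin{equation}\label{first}
X_a(s)=X_{\tilde a}(\sigma)+O(s^{2m+2}).
\end{equation}
Hence $X_a-X_{\tilde a}=O(s^{2m+1})$, which is \eqref{goal} for $r=2$.

Let $r=3$, and let $Q$ be the quadratic part of $\Psi$. Then
\[
J(s)=\mathrm{id}+dQ_{\gamma_a(s)}+O(s^{2m+2}).
\]
Let $k_1$ be the coefficient of $X^2$ in $Q_2$, and let $k_2,k_3$ be the coefficients of $X^2,XY$ in $Q_3$. By \eqref{i2} and the second equation of \eqref{i3}, respectively,
\[
\sigma-s\equiv2k_1X_a,\qquad2(\sigma-s)\equiv k_3X_a\pmod{O(s^{m+2})}.
\]
So $k_3=4k_1$. Since $\nu_\sigma\cdot\ell(s)=(\sigma-s)^2$, the first equation of \eqref{i3} reads
\[
O(s^{m+3})=2k_2X_a+k_3(Y_a+sX_a)-4k_1sX_a=2k_2X_a+k_3Y_a .
\]
The functions $X_a$ and $Y_a$ have orders $m+1$ and $m+2$, so $k_2=k_3=k_1=0$. Therefore $\sigma=s+O(s^{m+2})$, and \eqref{first} gives \eqref{goal}.
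\end{proof}

In the other direction we have the following, proved in Appendix \ref{appB}.

\begin{proposition}\label{determinacy}
Let $m\ge1$ and $d=\max(m+3,\,m^2+m-3)$. If $K-K_0$ has weight greater than $m+3$ and $\tilde K-K$ has weight greater than $d$, then $f_K$ and $f_{\tilde K}$ are $\cA$-equivalent.
\end{proposition}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $m\le2$ we have $d=m+3$. So Proposition \ref{determinacy} with $\tilde K=K_0$ gives the last statement of (ii), which is also known from \cite{UY,T,OT,A2}.

For (iii), take $b=1$ and $a=(m+1)x^m(1+c_2x^2+\dots+c_mx^m)$ in Lemma \ref{coordinates}. By Proposition \ref{invariants}, the sign of $c_2$ is a $C^2$-invariant. Moreover, the germs with $c_2=1$ and $c_3>0$ are pairwise $C^3$-inequivalent.
\end{proof}

\begin{corollary}\label{three}
Two fronts of order $m=3$ are $\cA$-equivalent if and only if $(\tilde c_2,\tilde c_3)=(l^2c_2,l^3c_3)$ for some $l\ne0$.
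\end{corollary}
\begin{proof}
Necessity is Proposition \ref{invariants}. For sufficiency, rescale so that $l=1$. Here $d=9$, and by \eqref{K} the terms of $K$ of weight at most $9$ depend only on $c_2$ and $c_3$. Apply Proposition \ref{determinacy}.
\end{proof}

Since conjugation interchanges $\alpha_+$ and $\alpha_-$, Theorem \ref{main} yields the following.

\begin{corollary}\label{duality}
Let $p$ be a non-degenerate singular point of a minface or maxface $f$, and let $m\ge1$. Then $\hat f$ is $\cA$-equivalent to $f_G^{m,\eps}$ at $p$ if and only if $f$ is $C^1$-equivalent to $f_A^m$ at $p$. In this situation, the diffeomorphism type of $\hat f$ determines that of $f$ if and only if $m\le2$.
\end{corollary}

\begin{example}
Let $a(x)=4x^3(1+x^2+cx^3)$ with $c\geq0$, and consider the minface with
\[
g_1=1+u,\quad g_2=\frac1{1+v},\quad\hat\omega_1=1+a(u),\quad\hat\omega_2=(1+v)^2(1-a(v)).
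\]
Different values of $c$ give different diffeomorphism types at the origin. All the conjugate surfaces are $\cA$-equivalent there to $(s,t^2,s^3t^3+st^5)$, a real form of the frontal $\check C_3$ of \cite{MCNO}.
\end{example}

\section{Singularities in $\Sigma^\omega(f)$}
Let $p=(0,0)$ be a non-degenerate singular point in $\Sigma^\omega(f)$. By symmetry we may assume $\hat\omega_2(p)=0$. Non-degeneracy means that $\hat\omega_1\hat\omega_2'(1-g_1g_2)\ne0$ at $p$. By the Morse lemma applied to $\int\omega_2$, we can choose $v$ so that $\omega_2=\pm v\,dv$.

\begin{theorem}\label{omega}
With this choice of $v$, and for any $k\geq1$, the surface $f$ is $\cA$-equivalent to the $(2,2k+1)$-cuspidal edge at $p$ if and only if $g_2(v)-g_2(-v)$ has a zero of order $2k-1$ at $v=0$.
\end{theorem}
\begin{proof}
Write $f=\varphi(u)+\psi_0(v^2)+\psi_1(v)$ with $\psi_1$ odd, and put $N(g)=\frac12(1+g^2,1-g^2,-2g)$. Then $\psi_0'(0)=\pm\frac12N(g_2(0))$ and
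\[
\psi_1'(v)=\pm\frac v2\bigl(N(g_2(v))-N(g_2(-v))\bigr).
\]
If the order is $2k-1$, then $\psi_1=v^{2k+1}W(v^2)$, where $W(0)$ is a non-zero multiple of $N'(g_2(0))$. The vectors $N$ and $N'$ span the lightlike plane $N^\perp$, whose only null direction is that of $N$. Since $g_1g_2\ne1$, the null vector $\varphi'(0)$ is not in this plane. Hence
\[
\Theta(x,y,z)=\varphi(x)+\psi_0(y)+zW(y)
\]
is a diffeomorphism germ, and $f=\Theta(u,v^2,v^{2k+1})$.

Different values of $k$ are distinguished by Lemma \ref{distinguish} (i). If the order is infinite, then $\psi_1$ is flat. A defining function of the regular surface $\varphi(x)+\psi_0(y)$ then has flat pull-back by $f$, so $f$ is not a $(2,2k+1)$-cuspidal edge by Lemma \ref{distinguish} (ii).
\end{proof}

Multiplying $\omega_2$ by a non-zero constant only rescales $v$. Hence these singularities are preserved by conjugation and by the associated family $(e^\theta\omega_1,e^{-\theta}\omega_2)$ for every $k$. The case $k=2$ is \cite[Corollary 4.6]{A2}.

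\begin{corollary}\label{list}
At a non-degenerate singular point, a real analytic generalized timelike minimal surface is either
\begin{itemize}
\item[(i)] $\cA$-equivalent to a $(2,2k+1)$-cuspidal edge $(k\ge1)$, to $f_G^{m,1}$ $(m\geq1)$, or to the fold $(s,t^2,0)$, or
\item[(ii)] a front which is $C^1$-equivalent to $f_A^m$ $(m\ge1)$ or to the cone $(X,sX,s^2X)$.
\end{itemize}
All of these occur.
\end{corollary}
\begin{proof}
By Fact \ref{basic} and Theorems \ref{main} and \ref{omega}, only the infinite orders remain. If $g_2$ is even in Theorem \ref{omega}, then $\psi_1=0$ and $f$ is a fold. If $b\equiv0$, then $f=e(s,t^2)$ is again a fold.

If $a\equiv0$, then \eqref{fK} and \eqref{K} give $f=(X,sX,s^2X)+X^3V(s,X)$ with $V$ smooth. Cut $V$ off to have compact support. Then $\Psi=\mathrm{id}+X^3V(Y/X,X)$ is a $C^1$ diffeomorphism germ, and it carries the cone to $f$. Existence follows from Lemma \ref{coordinates} and Theorem \ref{omega}.
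\end{proof}

No countable list exists for smooth data of infinite order. Indeed, the zero set of $b$ is the set of points at which $f$ is not a front, and it can be the germ of any closed subset of the singular curve.

\appendix
\section{Proof of Lemma \ref{extension}}\label{appA}
The map $f_0$ is proper, and $f_0^{-1}(0)=\{0\}$. It is a front with normal $(s^2,-2s,1)$. For $s\ne0$ its null direction $\partial_s$ is transverse to the singular curve $X=s^{m+1}$, so these points are cuspidal edges \cite[Proposition 1.3]{KRSUY}.

Suppose that $f_0(s_1,X)=f_0(s_2,X)$ with $s_1<s_2$. Then $X-s^{m+1}$ is orthogonal to $1$ and $s$ on $[s_1,s_2]$, so it changes sign twice in that interval. Thus $m$ is odd and $s_1<-X^{1/(m+1)}<X^{1/(m+1)}<s_2$. The function $Z_0$ is even in $s$ and strictly decreasing for $s>X^{1/(m+1)}$, so $s_1=-s_2$. As $Y_0$ is odd in $s$, it vanishes at these points. Hence the double points are exactly the pairs $(\pm r,X_r)$ with $r\neq0$. They are regular points, and the two normals are independent.

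Over a small neighborhood of any point of $\R^3\setminus\{0\}$, the map $f_0$ is therefore, in suitable coordinates, one of the following: empty, a plane, two transverse planes, or $(x,y^2,y^3)$. In each case, a function $g$ satisfying the two assumptions of the lemma is the pull-back of a function whose $C^1$ norm is at most a constant times the $C^5$ norm of $g$. This is clear in the first two cases. For two planes carrying $g'(x,y)$ and $g''(x,z)$, take $g'(x,y)+g''(x,z)-g'(x,0)$. For the cuspidal edge, $g_y(x,0)=0$ gives
\[
g=g'(x,y^2)+y^3g''(x,y^2).
\]
The $C^1$ norms of $g'$ and $g''$ on the half-plane are bounded as required, and we extend these functions across its boundary by a $C^1$ reflection.

Let $\rho>0$ be smooth on $\R^3\setminus\{0\}$ with $\rho(r\cdot P)=r\rho(P)$ for $r>0$. For large $k$, apply the local construction to the functions $2^{kw}g(2^{-k}\cdot P)$, which satisfy the same two assumptions and are uniformly bounded in $C^5$ on compact sets. A fixed finite partition of unity gives functions $G_k$ near $\{1/2\le\rho\le2\}$, uniformly bounded in $C^1$, whose pull-backs are these functions.

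Choose a smooth function $\chi$ supported in $[1/2,2]$ with $\sum_{k\in\mathbb Z}\chi(2^kx)=1$ for $x>0$. Near the origin, set
\[
G(P)=\sum_k2^{-kw}\chi(2^k\rho(P))\,G_k(2^k\cdot P).
\]
Then $G\circ f_0=g$, $G=O(\rho^w)$ and $dG=O(\rho^{w-m-3})$. Since $w>m+3$, the function $G$ extends to a $C^1$ germ with $G(0)=0$ and $dG_0=0$. \qed

\section{Proof of Proposition \ref{determinacy}}\label{appB}
We use the Buchsbaum--Rim complex in the following form.

\begin{fact}[{\cite[Theorem A2.10]{E}}]\label{BR}
Let $R=\R[X,Y,Z]$, and let $F\to G$ be a map of graded free $R$-modules of ranks $n+2$ and $n$ whose cokernel is non-zero and of finite length. Then the cokernel has a graded free resolution
\[
0\to G^*\otimes\det F\otimes\det G^*\to F^*\otimes\det F\otimes\det G^*\to F\to G .
\]
\end{fact}

Regard $M=\R[s,X]$ as an $R$-module through $f_0$, and put $N=M/(R+Rs+Rs^2)$. We first show that
\begin{equation}\label{top}
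N\text{ vanishes in all weights greater than }m^2+m-3 .
\end{equation}
Since $s^{m+2}=(m+2)(sX-Y)$, the module $M$ is free over $\R[X,Y]$ with basis $1,s,\dots,s^{m+1}$. In particular $N=0$ for $m=1$, so let $m\ge2$.

Over $R$, the module $M$ is presented by these generators and the relations expressing $Zs^j$ for $0\le j\le m+1$. The relation for $j=0$ is
\[
(m+1)Xs^2-2(m+2)Ys+(m+3)Z=0,
\]
and it involves only $1,s,s^2$. So $N$ has $m-1$ generators, of weights $3,\dots,m+1$, and $m+1$ relations, of weights $m+4,\dots,2m+4$.

At a non-zero point of $\mathbb C^3$, the displayed relation is a non-zero polynomial in $s$ of degree at most two. The fiber of $M$ there is thus spanned by $1$ and $s$. Hence $N$ is supported at the origin, and Fact \ref{BR} applies. The module $\det F\otimes\det G^*$ is generated in weight $(m+1)(m+3)+3$, so every generator in the resolution has weight at most $(m+1)(m+3)$. The Hilbert series of $N$ is therefore a polynomial of degree at most $(m+1)(m+3)-(3m+6)$. This proves \eqref{top}.

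Now put $\Delta=\tilde K-K$ and $K_\tau=K+\tau\Delta$. The map $f=f_{K_\tau}$ has the normal $\nu=(s^2-\partial_XK_\tau,-2s,1)$, and
\[
\partial_\tau f=(0,-\tfrac12\Delta_s,\Delta-s\Delta_s),\qquad\nu\cdot\partial_\tau f=\Delta .
\]
Fix $\tau_0\in[0,1]$ and work with smooth germs in $(s,X,\tau)$ at $(0,0,\tau_0)$. Let $I_k$ be the ideal generated by the monomials in $(s,X)$ of weight at least $k$. Let $\mathcal T\subset I_{d+1}$ consist of the germs $\nu\cdot(\xi\circ f)$, where $\xi$ is a $\tau$-dependent vector field on $\R^3$ whose components have weights at least $d-1$, $d$ and $d+1$.

The lowest weight parts of $f$ and $\nu$ are $f_0$ and $(s^2,-2s,1)$. So \eqref{top} gives $I_k\subset\mathcal T+I_{k+1}$ for every $k>d$. The ideal $\langle f\rangle$ generated by the components of $f$ contains $X$ and $s^{m+2}$, so $I_k\subset\langle f\rangle I_{d+1}$ for large $k$. Hence $I_{d+1}=\mathcal T+\langle f\rangle I_{d+1}$. By Malgrange's preparation theorem, $I_{d+1}$ is finitely generated over the ring of germs in $(X,Y,Z,\tau)$. Nakayama's lemma now gives $I_{d+1}=\mathcal T$. In particular $\Delta=\nu\cdot(\xi\circ f)$ for some such $\xi$.

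The vector $V=\xi\circ f-\partial_\tau f$ is orthogonal to $\nu$, so
\[
V=(\xi_1\circ f)f_X+\mu\,(0,1,2s)
\]
for a smooth function $\mu$. We have $\nu_s\cdot f_X=0$ and $\nu_s\cdot\partial_\tau f=\Delta_s$. Differentiating $\Delta=\nu\cdot(\xi\circ f)$ with respect to $s$ therefore gives
\[
2\mu=\nu\cdot d\xi(f_s).
\]
As $f_s=Y_s\,(0,1,2s)$, we obtain $\mu\,(0,1,2s)=\eta_1f_s$, where $\eta_1=\frac12\nu\cdot d\xi(0,1,2s)$. Thus
\[
\partial_\tau f+df(\eta)=\xi\circ f,\qquad\eta=\eta_1\partial_s+(\xi_1\circ f)\partial_X .
\]
By the conditions on the weights, $\xi$ and $\eta$ vanish at the origin. Their flows trivialize the family for $\tau$ near $\tau_0$. Since $[0,1]$ is connected, $f_K$ and $f_{\tilde K}$ are $\cA$-equivalent. \qed

\end{document}
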